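# A short proof of the Languasco–Zaccagnini theorem on a prime and two prime squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming the Riemann Hypothesis, Languasco and Zaccagnini found the average number of representations $n=p_1+p_2^2+p_3^2$ over $N<n\le N+H$ whenever $H/(\log N)^4\to\infty$. We give a short proof, with slightly smaller error terms, that does not use the circle method. It consists of one identity, the Cauchy–Schwarz inequality, and three estimates that we derive from textbook facts. In a separate last section we add a published sieve bound and replace $(\log N)^4$ by $(\log N)^2$, as Languasco and Zaccagnini expected.

## 1. Introduction

The letters $p,q,\ell$ denote primes, $N$ is a large integer, $L=\log N$, and RH is the Riemann Hypothesis. Put

$$
r(n)=\sum_{p_1+p_2^2+p_3^2=n}\log p_1\log p_2\log p_3,
\qquad
S(N,H)=\sum_{N<n\le N+H}r(n).
$$

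### Previous results

Languasco and Zaccagnini [LZ1, Theorem 1] proved under RH that

$$
S(N,H)=\frac{\pi}{4}HN+O\bigl(H^{1/2}NL^2+HN^{3/4}L^3+H^2L^{3/2}\bigr) \tag{1}
$$

when $H/L^4\to\infty$ and $H=o(NL^{-3/2})$. They deduced that $[N,N+CL^4]$ contains a sum of a prime and two prime squares, with $C$ effective.

Their proof uses the circle method with infinite exponential sums. They remark that a direct approach does not seem to work for $H<N^{1/2}$. They also expect the first error term to be $H^{1/2}NL$, which would allow $H\gg L^2$. Their sequel [LZ2] applies the same method to $p_1^k+p_2^2+p_3^2$ and corrects two harmless oversights in the lemmas of [LZ1]. I know of no other proof of (1), and of no improvement of its range.

### What is new

We show that a direct approach does work, and proves a little more.

**Theorem 1.** *Assume RH. Uniformly for integers $1\le H\le N$,*

$$
S(N,H)=\frac{\pi}{4}HN+\frac{\pi}{8}H^2+O\bigl(H^{1/2}NL^2+HN^{3/4}L^2\bigr),
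$$

*with an absolute, effective implied constant.*

This contains (1) in its whole range. Taking $H=\lfloor CL^4\rfloor$ with $C$ large gives $S(N,H)>0$, which is the existence statement.

The proof occupies Sections 2–5. It compares with the original as follows.

| Step | In [LZ1] | Here |
|---|---|---|
| Set-up | Circle method, with a weight $e^{-n/N}$ that must later be removed | The identity (2) |
| Main term | Laplace's formula, and a mean-square bound for the exponential sum over prime squares | The area of a quarter disc |
| The prime $p_1$ | A Linnik-type explicit formula with Gamma factors, and a long analysis of oscillatory integrals | The usual explicit formula, and one exactly evaluated integral |
| The primes $p_2,p_3$ | Rieger's theorem, quoted, followed by a dissection argument | A direct count with Brun's sieve |

The novelty lies in the route, since the two mean-square estimates it needs are classical. Lemma 2 is due to Selberg [Se] and Saffari–Vaughan [SV], and splitting the zeros at height $X/H$ is the standard way to approach it. Lemma 3, and the idea of factoring and then sieving, go back to Erdős [Er] and Rieger [Ri]. We prove both lemmas in full.

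Using Selberg's mean square in place of the circle method is familiar from the Goldbach problem [MV1, §9]. Suzuki [Su] treats related binary averages directly.

Section 6 proves the improvement expected in [LZ1]. It quotes one deeper result, and Theorem 1 does not depend on it.

**Theorem 2.** *Assume RH. For integers $L^2\le H\le N$, the term $H^{1/2}NL^2$ in Theorem 1 may be replaced by $H^{1/2}NL$. In particular, for some constant $C$ and all large $N$, the interval $[N,N+CL^2]$ contains a sum of a prime and two prime squares.*

## 2. Textbook facts

Let $\theta$ and $\psi$ be Chebyshev's functions, equal to $0$ for $x<2$. Let $\rho$ run over the nontrivial zeros of $\zeta$, with multiplicity, and write $\gamma=\operatorname{Im}\rho$.

We use the elementary estimates of Chebyshev and Mertens [MV2, §2.2]:

$$
\pi(x)\ll \frac{x}{\log x},\qquad
\psi(x)-\theta(x)\ll x^{1/2},\qquad
\sum_{p\le x}\frac1p=\log\log x+O(1).
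$$

The only other inputs to Theorem 1 are the following.

**(A) The explicit formula** [MV2, Theorem 12.5]. For $x,T\ge2$,

$$
\psi(x)=x-\sum_{|\gamma|\le T}\frac{x^\rho}{\rho}+O\Bigl(\frac xT\log^2(xT)+\log x\Bigr).
$$

**(B) Counting zeros** [MV2, Theorem 10.13]. There are $O(\log(|t|+2))$ zeros with $t\le\gamma\le t+1$.

**(C) Von Koch's estimate** [MV2, Theorem 13.1], a consequence of (A) and (B). Under RH, $\theta(x)=x+O(x^{1/2}\log^2x)$ for $x\ge2$.

**(D) Brun's sieve** [HR, Theorem 2.2]. Let $Y\ge5$ and let $\mathcal P$ be a set of primes in $[5,Y]$. Choose four distinct residue classes modulo each $\ell\in\mathcal P$. The number of positive integers up to $Y$ that avoid all these classes is

$$
\ll Y\exp\Bigl(-4\sum_{\ell\in\mathcal P}\frac1\ell\Bigr).
$$

All these implied constants are absolute and effective.

## 3. Proof of Theorem 1

Define

$$
w(m)=\sum_{p^2+q^2=m}\log p\log q,\qquad W(t)=\sum_{m\le t}w(m),
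$$

$$
E(x)=\theta(x)-\max(x,0),\qquad D_H(x)=E(x+H)-E(x).
$$

Note that $D_H(x)=0$ for $x\le -H$. Summing first over $p_1$ gives

$$
S(N,H)=\sum_m w(m)\bigl(\theta(N+H-m)-\theta(N-m)\bigr).
$$

The quantity $\max(N+H-m,0)-\max(N-m,0)$ is the length of the set $\{t\in[N,N+H]:t\ge m\}$. Hence we have the exact identity

$$
S(N,H)=\int_N^{N+H}W(t)\,dt+\sum_m w(m)\,D_H(N-m). \tag{2}
$$

We need three estimates.

**Lemma 1.** *Under RH, $W(t)=\frac{\pi}{4}t+O(N^{3/4}L^2)$ for $0\le t\le 2N$.*

**Lemma 2.** *Under RH, for integers $1\le H\le N$,*

$$
\sum_{n\in\mathbb Z,\ n<N}D_H(n)^2\ll HNL^2+H^2L^4.
$$

**Lemma 3.** *We have $\sum_{m\le 2N}w(m)^2\ll NL^2$.*

By Lemma 1, the integral in (2) equals

$$
\frac\pi4HN+\frac\pi8H^2+O(HN^{3/4}L^2).
$$

Only $1\le m\le 2N$ contribute to the sum in (2). By Cauchy–Schwarz and Lemmas 2 and 3, that sum is

$$
\ll (NL^2)^{1/2}(HNL^2+H^2L^4)^{1/2}\ll H^{1/2}NL^2+HN^{1/2}L^3.
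$$

Since $N^{1/2}L^3\ll N^{3/4}L^2$, Theorem 1 follows. It remains to prove the lemmas.

**Proof of Lemma 1.** By (C), $\theta(y)=y+O(N^{1/4}L^2)$ for $0\le y\le\sqrt t$. Using this twice,

$$
\begin{aligned}
W(t)&=\sum_{p\le\sqrt t}\theta\bigl(\sqrt{t-p^2}\bigr)\log p
=\sum_{p\le\sqrt t}\sqrt{t-p^2}\,\log p+O(N^{3/4}L^2)\\
&=\int_0^{\sqrt t}\theta\bigl(\sqrt{t-u^2}\bigr)\,du+O(N^{3/4}L^2)
=\int_0^{\sqrt t}\sqrt{t-u^2}\,du+O(N^{3/4}L^2).
\end{aligned}
$$

The last integral is $\pi t/4$. ∎

## 4. Proof of Lemma 2

All sums over zeros in this section are restricted to $|\gamma|\le N^2$. By (B), each unit interval contains $O(L)$ of these ordinates.

We first show that, for $Y>0$ and any complex numbers $c_\gamma$,

$$
\int_0^Y\Bigl|\sum_\gamma c_\gamma x^{i\gamma}\Bigr|^2dx\ll YL\sum_\gamma|c_\gamma|^2. \tag{3}
$$

Extend the integral to $(0,eY]$ and insert the weight $\log(eY/x)$. This weight is nonnegative there, and is at least $1$ on $(0,Y]$. For real $\tau$,

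$$
\int_0^{eY}x^{i\tau}\log\frac{eY}{x}\,dx=\frac{(eY)^{1+i\tau}}{(1+i\tau)^2}.
$$

Expanding the square and using $2|c_\gamma c_{\gamma'}|\le|c_\gamma|^2+|c_{\gamma'}|^2$, we bound the left side of (3) by

$$
eY\sum_\gamma|c_\gamma|^2\sum_{\gamma'}\frac1{1+(\gamma-\gamma')^2}.
$$

The inner sum is $O(L)$, which proves (3).

Now let $2H\le X\le N$ and put $V=X/H$. For $X\le x\le2X$, formula (A) with $T=N^2$ gives

$$
D_H(x)=-\int_x^{x+H}F(t)\,dt-G(x+H)+G(x)-P(x)+O(L),
$$

where

$$
F(t)=\sum_{|\gamma|\le V}t^{\rho-1},\qquad
G(t)=\sum_{|\gamma|>V}\frac{t^\rho}{\rho},\qquad
P(x)=\sum_{\substack{x<p^k\le x+H\\ k\ge2}}\log p.
$$

By RH, $\rho=\frac12+i\gamma$. For the low zeros, Cauchy–Schwarz and (3) give

$$
\int_X^{2X}\Bigl|\int_x^{x+H}F(t)\,dt\Bigr|^2dx
\le H^2\int_X^{3X}|F(t)|^2dt
\ll H^2L\sum_{|\gamma|\le V}1
\ll H^2VL^2=HXL^2.
$$

For the high zeros, (3) gives

$$
\int_X^{3X}|G(t)|^2dt\ll X^2L\sum_{|\gamma|>V}\frac1{\gamma^2}\ll\frac{X^2L^2}{V}=HXL^2.
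$$

This covers both $G(x)$ and $G(x+H)$.

For the prime powers, $\psi(3X)-\theta(3X)\ll X^{1/2}$ shows that $0\le P(x)\ll X^{1/2}$ and $\int_X^{2X}P(x)\,dx\ll HX^{1/2}$. Hence $\int_X^{2X}P(x)^2dx\ll HX$. Altogether,

$$
\int_X^{2X}D_H(x)^2\,dx\ll HXL^2.
$$

As $H$ is an integer, $D_H$ is constant on $[n,n+1)$ for each integer $n\ge0$. Summing over $X=2H,4H,8H,\ldots$ with $X\le N$, we find that the terms $2H\le n<N$ contribute $O(HNL^2)$ to the sum in the lemma.

For $-H\le n<2H$ we have $D_H(n)\ll H^{1/2}L^2$ by (C), so these terms contribute $O(H^2L^4)$. The remaining terms vanish. ∎

## 5. Proof of Lemma 3

Put $X=\sqrt{2N}$. Each logarithmic weight is at most $L$, so it suffices to show that

$$
p_1^2+p_2^2=p_3^2+p_4^2
$$

has $O(X^2/L^2)$ solutions in primes $p_i\le X$. At most $2\pi(X)^2\ll X^2/L^2$ solutions have $\{p_1,p_2\}=\{p_3,p_4\}$.

**Factoring.** In any other solution, no prime occurs on both sides. Reduction modulo $4$ shows that the prime $2$ occurs equally often on the two sides, so all the $p_i$ are odd. By symmetry we may take $p_1>p_3$. Then

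$$
\frac{p_1+p_3}2\cdot\frac{p_1-p_3}2=\frac{p_4+p_2}2\cdot\frac{p_4-p_2}2.
$$

Every solution of $uv=u'v'$ in positive integers has the form $(u,v,u',v')=(ab,cd,ac,bd)$, as one sees by taking $a=\gcd(u,u')$. Thus $p_1,p_3,p_4,p_2$ are respectively

$$
ab+cd,\qquad |ab-cd|,\qquad ac+bd,\qquad |ac-bd|. \tag{4}
$$

Moreover $(a-d)(b-c)=p_1-p_4\ne0$. So it suffices to count the quadruples of positive integers with $a\ne d$ and $b\ne c$ for which the numbers (4) are primes not exceeding $X$.

These conditions are invariant under $a\leftrightarrow d$, under $b\leftrightarrow c$, and under $(a,b,c,d)\mapsto(b,a,d,c)$. At the cost of a constant factor, we may therefore assume that $a$ is the largest variable and that $c<b$. Since $ab\le X$, this gives

$$
c<b\le X^{1/2},\qquad d<a\le X/b.
$$

**Sieving.** Fix $b,c,d$ and put $M=bcd(b^4-c^4)$, so that $0<M\le X^4$. Let $\mathcal P$ be the set of primes $\ell\nmid M$ with $L<\ell\le X^{1/4}$. Since $M$ has $O(L)$ prime factors, Mertens' estimate gives

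$$
\sum_{\ell\in\mathcal P}\frac1\ell\ \ge\ \log L-\log\log L-O(1).
$$

Discard the $O(X^{1/4})$ values of $a$ for which one of the numbers (4) is at most $X^{1/4}$. For the remaining admissible $a$, none of the primes (4) is divisible by any $\ell\in\mathcal P$. Hence

$$
a\not\equiv\pm\, cd\,b^{-1},\ \pm\, bd\,c^{-1}\pmod\ell\qquad(\ell\in\mathcal P).
$$

These four classes are distinct because $\ell\nmid 2M$. By (D) with $Y=X/b\ge X^{1/2}$, the number of admissible $a$ is

$$
\ll X^{1/4}+\frac Xb\Bigl(\frac{\log L}{L}\Bigr)^4\ll\frac{X}{bL^3}.
$$

For each $b$ there are at most $b\cdot(X/b)=X$ pairs $(c,d)$. The number of quadruples is therefore

$$
\ll\sum_{b\le X^{1/2}}\frac{X^2}{bL^3}\ll\frac{X^2}{L^2}.
$$

This proves Lemma 3 and completes the proof of Theorem 1. ∎

## 6. Supplement: proof of Theorem 2

One logarithm is lost in Theorem 1 because $w$ has bounded mean but mean square of order $L^2$. Since $r(n)\ge0$, we can average $w$ over about $L^2$ consecutive integers before applying Cauchy–Schwarz.

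To bound the mean square of this average we quote the following result of Liu and Lü [LL]. It refines work of Liu, Liu and Zhan [LLZ].

**(E)** *Let $Y$ be large, $1\le k\le Y$ and $24\mid k$. The number of solutions of $p_1^2+p_2^2-p_3^2-p_4^2=k$ with all $p_i^2\le Y$ is*

$$
\ll\frac{Y}{\log^4Y}\prod_{p\mid k}\Bigl(1+\frac1p\Bigr),
$$

*with an absolute implied constant.*

The source states this with an explicit constant and a singular series, which is at most twice the product above.

If $24\nmid k$, one of the four primes is $2$ or $3$. There are $O(Y^{1/2})$ choices for this prime and the other prime whose square has the same sign. The divisor bound then leaves $O(Y^{1/4})$ choices for the remaining two. So the bound in (E) holds for every $1\le k\le Y$. Taking $Y=4N$, we get

$$
\sum_{m\le3N}w(m)w(m+k)\ll N\sum_{d\mid k}\frac1d\qquad(1\le k\le N).
$$

Let $h=\lceil L^2\rceil$, so that $h\le H$. For $m\in\mathbb Z$ put

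$$
\overline w(m)=\frac1h\sum_{j=1}^h w(m+j).
$$

We have $\sum_{k\le h}\sum_{d\mid k}1/d\ll h$. Using Lemma 3, with $2N$ in place of $N$, for the term $k=0$, we obtain

$$
\sum_{m\le2N}\overline w(m)^2
\le\frac2h\sum_{0\le k<h}\ \sum_{m\le3N}w(m)w(m+k)
\ll\frac{NL^2+hN}{h}\ll N. \tag{5}
$$

Since $r(n)\ge0$,

$$
\frac1h\sum_{j=1}^hS(N+j,H-h)\ \le\ S(N,H)\ \le\ \frac1h\sum_{j=1}^hS(N-h+j,H+h). \tag{6}
$$

Let $(N',K)$ be either $(N,H-h)$ or $(N-h,H+h)$. By (2), the corresponding outer expression in (6) equals

$$
\frac1h\sum_{j=1}^h\int_{N'+j}^{N'+j+K}W(t)\,dt\ +\sum_{-h<m\le2N}\overline w(m)\,D_K(N'-m).
$$

Since $W(t)\ll N$ for $t\le3N$, each integral differs from $\int_N^{N+H}W(t)\,dt$ by $O(hN)$. This is $O(H^{1/2}NL)$ because $H\ge L^2$.

The last sum vanishes if $K=0$. Otherwise $1\le K\le2H$. Then Cauchy–Schwarz, (5), and Lemma 2 with $2N$ in place of $N$ show that it is

$$
\ll N^{1/2}(HNL^2+H^2L^4)^{1/2}\ll H^{1/2}NL+HN^{1/2}L^2.
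$$

By Lemma 1, both outer expressions in (6) therefore equal

$$
\frac\pi4HN+\frac\pi8H^2+O\bigl(H^{1/2}NL+HN^{3/4}L^2\bigr),
$$

and hence so does $S(N,H)$. For $H=\lfloor CL^2\rfloor$, with $C$ and $N$ large, this is positive. ∎

## References

[Er] P. Erdős, *On additive properties of squares of primes I*, Nederl. Akad. Wetensch. Proc. **41** (1938), 37–41.

[HR] H. Halberstam and H.-E. Richert, *Sieve Methods*, Academic Press, 1974.

[LZ1] A. Languasco and A. Zaccagnini, *Sum of one prime and two squares of primes in short intervals*, J. Number Theory **159** (2016), 45–58; arXiv:1406.3441.

[LZ2] A. Languasco and A. Zaccagnini, *Sums of one prime power and two squares of primes in short intervals*, Rocky Mountain J. Math. **51** (2021), 213–224; arXiv:1806.04934.

[LL] J. Liu and G. Lü, *Four squares of primes and 165 powers of 2*, Acta Arith. **114** (2004), 55–70.

[LLZ] J. Liu, M.-C. Liu and T. Zhan, *Squares of primes and powers of 2*, Monatsh. Math. **128** (1999), 283–313.

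[MV1] H. L. Montgomery and R. C. Vaughan, *The exceptional set in Goldbach's problem*, Acta Arith. **27** (1975), 353–370.

[MV2] H. L. Montgomery and R. C. Vaughan, *Multiplicative Number Theory I. Classical Theory*, Cambridge University Press, 2007.

[Ri] G. J. Rieger, *Über die Summe aus einem Quadrat und einem Primzahlquadrat*, J. Reine Angew. Math. **231** (1968), 89–100.

[SV] B. Saffari and R. C. Vaughan, *On the fractional parts of $x/n$ and related sequences II*, Ann. Inst. Fourier **27** (1977), no. 2, 1–30.

[Se] A. Selberg, *On the normal density of primes in small intervals, and the difference between consecutive primes*, Arch. Math. Naturvid. **47** (1943), 87–105.

[Su] Y. Suzuki, *On the sum of a prime power and a power in short intervals*, arXiv:1807.10150.
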